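\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Sc}{\mathcal S}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Singular damping of arbitrary shape]{Sharp polynomial decay for singular damping of arbitrary shape on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
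We consider waves on the two-torus whose damping blows up like the $\beta$-th power of the distance to the boundary of the damped set, with $-1<\beta<0$. Kleinhenz and Wang obtained the decay rate $t^{-(\beta+2)/(\beta+3)}$ for damping that is invariant in one direction. We remove the invariance. The same rate holds for all piecewise smooth and all convex damped sets, and it holds up to a factor $t^\epsilon$ for all Lipschitz sets. For analytic boundaries it is attained exactly when some undamped component is a strip. We also prove that every nonzero damping which is form bounded on $H^1$ gives decay $o(t^{-1/2})$, and that this is optimal.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Introduction}
Let $\T^2=\R^2/(2\pi\Z)^2$. Call a measurable function $W\ge0$ \emph{admissible} if it is not almost everywhere zero and $\int W|u|^2\le C\|u\|_{H^1}^2$ for all $u\in H^1$. Such a function is integrable. Every nonzero $W\geq 0$ in $L^p$, $p>1$, is admissible, and so is every nonzero normally $L^1$ damping of \cite{KW}. We consider
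\begin{equation}\label{DWE}
(\partial_t^2-\Delta+W\partial_t)u=0,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1)\in\mathcal D,
\end{equation}
where $\mathcal D=\{(u_0,u_1)\in H^1\times H^1:\Delta u_0-Wu_1\in L^2\}$. The energy is $E(u,t)=\frac12\int|\nabla u|^2+|\partial_tu|^2$, and its decay rate is
\[
r_W(t)=\sup\big\{E(u,t)^{1/2}:\ \|\nabla u_0\|_{L^2}+\|u_1\|_{H^1}+\|\Delta u_0-Wu_1\|_{L^2}\le1\big\}.
\]

Kleinhenz and Wang \cite{KW} proved $r_W(t)\le C\langle t\rangle^{-\frac{\beta+2}{\beta+3}}$ when $W$ depends on one coordinate only and blows up like the $\beta$-th power of the distance to the edges of finitely many strips, $-1<\beta<0$. Their proof separates variables. For damping that depends on both coordinates, such as their example of a disc with a singular rim, they obtained from Schr\"odinger observability only a rate between $t^{-1/3}$ and $t^{-1/2}$. This leaves two questions, the second of which is the gap pointed out in \cite[\S1.2]{KW}.

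\begin{question}\label{q1}
Does the rate $t^{-\frac{\beta+2}{\beta+3}}$ persist for damped sets of other shapes, and for which shapes is it attained?
\end{question}
\begin{question}\label{q2}
Can an admissible unbounded damping on $\T^2$ give decay slower than $t^{-1/2}$?
\end{question}

\subsection{Main results}
Fix $\beta\in(-1,0)$. The classes of sets and functions in the next two theorems are given in Definition \ref{def}.

\begin{theorem}[Polynomial decay for arbitrary shapes]\label{main}
Let $W=\sum_lW_l$ be a finite sum with $W_l\in X^\beta(\Omega_l)$, where the $\Omega_l\subset\T^2$ are Lipschitz sets.
\begin{enumerate}
\item If every $\Omega_l$ is piecewise regular, then $r_W(t)\le C\langle t\rangle^{-\frac{\beta+2}{\beta+3}}$.
\item In general, $r_W(t)\le C_\epsilon\langle t\rangle^{-\frac{\beta+2}{\beta+3}+\epsilon}$ for every $\epsilon>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Sharpness and rigidity]\label{sharp}
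Let $\Omega$ be a Lipschitz set and let $W\in X^\beta(\Omega)$.
\begin{enumerate}
\item If some component of $\T^2\setminus\overline\Omega$ is a strip, then $r_W(t)\ge c\langle t\rangle^{-\frac{\beta+2}{\beta+3}}$ for all $t\ge0$.
\item Suppose that $\partial\Omega$ is real analytic and that no component of $\T^2\setminus\overline\Omega$ is a strip. Let $K\in[2,\infty)$ be the largest order of contact of a line with a non-geodesic component of $\partial\Omega$. Then for every $\epsilon>0$
\[
r_W(t)\le C_\epsilon\langle t\rangle^{-\frac1{1+\gamma}+\epsilon},\qquad \gamma=\max\Big(\frac12,\ \frac1{2+\beta}-\frac1{2K}\Big).
\]
\item If $\Omega$ is a disc of radius less than $\pi$ and $-\frac23\le\beta\le-\frac12$, then for every $\epsilon>0$ we have $c_\epsilon\langle t\rangle^{-\frac23-\epsilon}\le r_W(t)\le C_\epsilon\langle t\rangle^{-\frac23+\epsilon}$.
\end{enumerate}
\end{theorem}

\begin{definition}[Polynomially singular damping]\label{def}
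A \emph{Lipschitz set} is an open set $\emptyset\ne\Omega\ne\T^2$ which near each boundary point is the region under a rotated Lipschitz graph. It is \emph{piecewise regular} if $\partial\Omega$ is a finite union of compact arcs, each of which is $C^\infty$ or convex. A \emph{strip} is an open region between two distinct parallel closed geodesics. We write $X^\beta(\Omega)$ for the set of measurable $W$ that vanish outside $\Omega$ and satisfy
\[
C^{-1}\dist(z,\partial\Omega)^\beta\le W(z)\le C\dist(z,\partial\Omega)^\beta,\qquad z\in\Omega.
\]
Such $W$ lie in $L^p$ for $p<-1/\beta$, so they are admissible.
\end{definition}

The singular case of \cite[Theorem 1]{KW} is Theorem \ref{main}(1) for parallel strips $\Omega_l$ and $W_l=W_l(x)$. Theorem \ref{sharp}(1) extends \cite[Theorem 2]{KW} and removes the $\epsilon$ in it. Since $\frac1{1+\gamma}>\frac{\beta+2}{\beta+3}$, an analytic shape attains the rate of Theorem \ref{main} if and only if it leaves a strip as an undamped component. This addresses Question \ref{q1}. The answer to Question \ref{q2} is no.

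\begin{theorem}[The optimal universal rate]\label{univ}
Every admissible $W$ satisfies $r_W(t)=o(t^{-1/2})$ as $t\to\infty$. Conversely, for every positive function $\epsilon(t)\to0$ there is an admissible $W$ with $r_W(t)\ne O(\epsilon(t)t^{-1/2})$.
\end{theorem}

For normally $L^p$ damping on $\T^2$ this replaces the exponent $1/(2+\frac1p)$ of \cite{KW} by $\frac12$. It also removes the assumption that $W$ is bounded below on an open set.

\begin{remark}
We do not know whether the $\epsilon$ in Theorem \ref{main}(2) can be removed. We do not claim that the exponent in Theorem \ref{sharp}(2) is optimal outside the case (3).
\end{remark}

\subsection{Literature review}
For bounded damping, Anantharaman and L\'eautaud \cite{AL} derived the rate $t^{-1/2}$ from Schr\"odinger observability. By \cite{BZ} this applies to every nonzero bounded $W$ on $\T^2$. Deng \cite{De} recently improved it to $o(t^{-1/2})$, and Theorem \ref{univ} extends that result to unbounded damping. Abstract results for unbounded damping, with rates that worsen with the singularity, are in \cite{CPSST,KW2}. See \cite{Sn} for singular damping when the ambient space is a disc.

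For invariant damping with $\beta\ge0$, the sharp exponent $\frac{\beta+2}{\beta+3}$ is due to Nonnenmacher \cite[Appendix B]{AL}, Stahn \cite{Sta}, Kleinhenz \cite{K1}, and Datchev and Kleinhenz \cite{DK}. Other shapes are treated in \cite{Su,K2,DKP,AK}, for large positive $\beta$ and under bounds on the derivatives of $W$, by averaging $W$ along closed geodesics. In particular Sun \cite{Su} found the exponent $1-1/(\beta+\frac72)$ for convex sets of positive curvature. Theorem \ref{sharp}(3) shows that this formula fails for $-\frac23\le\beta<-\frac12$.

Several of our tools have precedents. Limit measures were decomposed along rational directions in \cite{Ja,AM}. Lemma \ref{L4} extends Zygmund's inequality \cite{Zy}, of which versions with $L^{4/3}$ and $L^2$ errors appear in \cite{BBZ,De}. The one-dimensional argument that ends Section \ref{s3} and the majorant used in Section \ref{s2} follow \cite{De}. The iteration in Lemma \ref{transport} is a localized relative of the averaging in \cite{Su,AK}.

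\subsection{Paper outline}
Let $P_\la=-\Delta-i\la W-\la^2$ and $R(\la)=\|P_\la^{-1}\|_{L^2\to L^2}$. Section \ref{s2} proves the following version of a standard reduction (compare \cite{AL,BD,KW}).

\begin{proposition}[Resolvent estimates and decay]\label{reduce}
Let $W$ be admissible. Then $P_\la:H^1\to H^{-1}$ is invertible for real $\la\ne0$, and the following hold.
\begin{enumerate}
\item If $\alpha\ge0$ and $R(\la)=O(\la^\alpha)$ as $\la\to+\infty$, then $r_W(t)\le C\langle t\rangle^{-1/(1+\alpha)}$. If $R(\la)=o(\la)$, then $r_W(t)=o(t^{-1/2})$.
\item If $\la\ge1$ and $\la R(\la)>2t+1$, then $r_W(t)\ge c_W/\la$.
\end{enumerate}
\end{proposition}

In Section \ref{s3} we show that a quasimode of $P_\la$ has positive mass in a single Fourier mode along some closed geodesic, and we prove the upper bound in Theorem \ref{univ}.

In Section \ref{s4} we exclude this mode by pairing it with a test function. A grazing wave penetrates the damping to depth $\la^{-1/(2+\beta)}$. For $\beta<0$ this is much less than the width $\la^{-1/2}$ over which it spreads in one period, so we cannot average along the geodesic. We instead cut the test function off at a finite sequence of scales, and use a covering argument to bound the amount of damping on its support. Section \ref{s5} contains the lower bounds.

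We write $\lesssim$ and $\simeq$ for bounds with constants independent of $\la$. Norms without a subscript are $L^2$ norms or operator norms.

\section{Semigroups generated by admissible damping}\label{s2}
If $\la>0$, $u\in H^1$, $P_\la u=f\in L^2$ and $v$ is smooth, then pairing the equation with $u$ and with $v$ gives
\begin{equation}\label{basic}
\la\int W|u|^2\le\|f\|\|u\|,\qquad \langle u,(\Delta+\la^2)v\rangle=-\langle f,v\rangle-i\la\langle Wu,v\rangle.
\end{equation}

\begin{proof}[Proof of Proposition \ref{reduce}]
1. Equip $\mathcal H=(H^1/\mathbb C)\times L^2$ with the energy norm, and let $\Ac(u,v)=(v,\Delta u-Wv)$ on the image of $\mathcal D$. This operator is dissipative. For $\la\ne0$, the equation $(\Ac+i\la)(u,v)=(f,g)$ is equivalent to
\begin{equation}\label{elim}
P_\la v=i\la g-\Delta f,\qquad i\la\nabla u=\nabla f-\nabla v.
\end{equation}
Since $P_i=-\Delta+W+1$ is coercive on $H^1$, the Lumer--Phillips theorem shows that $\Ac$ generates a contraction semigroup. This semigroup solves \eqref{DWE}.

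For real $\la\neq0$ the operator $P_\la+\la^2+1$ is coercive, so $P_\la$ is Fredholm of index zero. By \eqref{basic} and conjugation, an element of its kernel is a trigonometric polynomial vanishing almost everywhere on $\{W>0\}$, hence zero. At $\la=0$ we must solve $v=f+c$ and $\Delta u=g+W(f+c)$. Exactly one constant $c$ gives the right side mean zero. Thus $\Ac$ has no spectrum on $i\R$, and $r_W(t)\simeq\|e^{t\Ac}\Ac^{-1}\|$.

2. Let $\la$ be real with $|\la|\ge1$, and note that $R(-\la)=R(\la)$. The identity $\|\nabla v\|^2=\la^2\|v\|^2+\operatorname{Re}\langle P_\la v,v\rangle$ bounds $P_\la^{-1}:L^2\to H^1$ by $C(1+|\la|R(\la))$. By duality the same bound holds from $H^{-1}$ to $L^2$. For solutions of \eqref{elim} the identity also gives $\|\nabla v\|\lesssim|\la|\|v\|+\|g\|+\|\nabla f\|$. Hence, taking $f=0$ for the first inequality,
\[
|\la|R(\la)\le\|(\Ac+i\la)^{-1}\|\lesssim1+|\la|R(\la).
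\]

We use \cite[Theorem 3.2]{RSS}, which extends \cite{BT}. For a bounded semigroup on a Hilbert space with no spectrum on $i\R$, it gives $\|e^{t\Ac}\Ac^{-1}\|=O(1/\Phi^{-1}(t))$ if $\|(\Ac+i\la)^{-1}\|\le\Phi(|\la|)$ with $\Phi$ continuous, nondecreasing and of positive increase. The last condition holds when $\Phi(s)/(1+s)$ is nondecreasing. Part (1) follows by taking
\[
\Phi(s)=(1+s)\sup_{|\la|\le s}\frac{\|(\Ac+i\la)^{-1}\|}{1+|\la|},
\]
which is $O(s^{1+\alpha})$ in the first case and $o(s^2)$ in the second.

3. If $(\Ac+i\la)U=G$, then $U=e^{t(\Ac+i\la)}U-\int_0^te^{s(\Ac+i\la)}G\,ds$. If $\la\geq1$ and $\|e^{t\Ac}\Ac^{-1}\|\le1/(2\la)$, this gives $\|U\|_{\mathcal H}\le(2t+1)\|G\|_{\mathcal H}$. Part (2) follows.
\end{proof}

\section{Quasimodes with integrable errors}\label{s3}
We use normalized measure on $\T^2$. For a function $u$ put
\[
A=\|(\Delta+\la^2)u\|_{L^1},\qquad q_k=|k|^2-\la^2,\qquad Q_m(k)=\max(|q_k|,|q_{k+m}|),
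\]
where $k,m\in\Z^2$. The numbers $c_k=|\hat u(k)|$ satisfy $|q_k|c_k\le A$. By Cauchy--Schwarz, for any $\Lambda\subset\Z^2$ on which $Q_m\neq0$,
\begin{equation}\label{CS}
\sum_{k\in\Lambda}c_kc_{k+m}\le2A\|u\|\Big(\sum_{k\in\Lambda}Q_m(k)^{-2}\Big)^{1/2}.
\end{equation}
If $\|u\|=1$ and $P_\la u=f$, then \eqref{basic} and $W\in L^1$ give
\begin{equation}\label{Abound}
A\lesssim\|f\|+(\la\|f\|)^{1/2}.
\end{equation}

\subsection{Reduction to one mode}
For a primitive vector $p\in\Z^2$ we use the coordinates $x=z\cdot p/|p|$ and $y=z\cdot p^\perp/|p|$. Functions on $\T^2$ have period $T=2\pi|p|$ in both. Let $n_p$ be the point of $|p|^{-1}\Z$ nearest to $\la$, the smaller one in case of a tie. Define the orthogonal projection
\[
\Pi_pu=e^{in_py}\phi(x),\qquad\phi(x)=\frac1T\int_0^Tu(x,y)e^{-in_py}\,dy.
\]
We regard $p$ and $-p$ as different.

\begin{proposition}[One mode carries mass]\label{mode}
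Consider a sequence $\la\to\infty$ and functions $u$ with $\|u\|=1$ and $A\lesssim\la^{1/4}$. Pass to a subsequence along which $|u|^2$ and all $|\Pi_pu|^2$ converge weakly to measures $\mu$ and $\mu_p$. Suppose that $\mu(\Gamma)=0$ for a Borel set $\Gamma$ of positive area. Then for some $p$,
\[
\mu_p\ne0,\qquad\mu_p(\Gamma)=0,\qquad|\la^2-n_p^2|\lesssim(1+A)^2.
\]
\end{proposition}

\begin{proof}
1. Fix $p$ and $0\ne m\in\Z p$. Write frequencies as $(\xi,n)\in(|p|^{-1}\Z)^2$ in the coordinates $(x,y)$. Adding $m$ shifts $\xi$ by $\pm|m|$ and preserves $n$. With $\nu=\la^2-n^2$ we have $q_k=\xi^2-\nu$. For large $|\nu|$ we claim that
\begin{equation}\label{line}
\sum_{k=(\xi,n),\ n\text{ fixed}}Q_m(k)^{-2}\le C_m|\nu|^{-1}.
\end{equation}
This is clear for $\nu<0$. For large $\nu>0$, one of the two shifted values of $\xi$ has distance at least $|m|/2$ from $\{\pm\sqrt\nu\}$. Hence $Q_m(k)\gtrsim\sqrt\nu\,(1+||\xi|-\sqrt\nu|)$, which proves \eqref{line}.

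The sum of $|\la^2-n^2|^{-1}$ over $n\ne\pm n_p$ is $O(\la^{-1}\log\la)$. By \eqref{CS}, these $n$ contribute $o(1)$ to the $m$-th Fourier coefficient of $|u|^2$. Therefore $\hat\mu(m)=\hat\mu_p(m)+\hat\mu_{-p}(m)$.

2. For $p\ne p'$, the ranges of $\Pi_p$ and $\Pi_{p'}$ share at most one frequency $k$. It has inner product $\la+O(1)$ with two distinct fixed unit vectors. So $|k|\ge(1+c)\la$ and $c_k\lesssim A\la^{-2}\to0$. It follows that $\sum_p\mu_p(\T^2)\le1$. Since $\hat\mu_p$ is supported in $\Z p$, Step 1 gives
\[
\mu=c_0\,dz+\sum_p\mu_p,\qquad c_0\ge0.
\]
As $\mu(\Gamma)=0$, we have $c_0=0$, and some $\mu_p\neq0$ vanishes on $\Gamma$. If $|\la^2-n_p^2|/(1+A)^2$ were unbounded, then \eqref{CS} and \eqref{line} would make this $\mu_p$ a multiple of $dz$, which is impossible.
\end{proof}

\subsection{The universal rate}
When $\{W>0\}$ has no interior, we need uniform integrability of $|u|^2$.

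\begin{lemma}[Zygmund's inequality with an $L^1$ error]\label{L4}
For large $\la$,
\[
\|u\|_{L^4}\lesssim\|u\|+\|(\Delta+\la^2)u\|_{L^1}.
\]
\end{lemma}

\begin{proof}
1. Assume $\|u\|+A\le1$. A positive integer $N$ has $O(N^\delta)$ representations as a sum of two squares, for every $\delta>0$. So the sum of $|q_k|^{-4/3}$ over $|q_k|>\la^{1/10}$ is bounded. By Hausdorff--Young these frequencies contribute $O(1)$ to the $L^4$ norm.

Redefine $c_k=|\hat u(k)|+|\hat u(-k)|$ if $|q_k|\le\la^{1/10}$, and $c_k=0$ otherwise. Then \eqref{CS} still holds up to a constant. It remains to bound the finite sum
\[
\Sigma=\sum_{k_1+k_2+k_3+k_4=0}c_{k_1}c_{k_2}c_{k_3}c_{k_4}=\sum_mS_m^2,\qquad S_m=\sum_kc_kc_{k+m}.
\]

2. For a quadruple in the sum, let $m_i=k_1+k_{i+1}$ for $i=1,2,3$, and let $Q=\max_i|q_{k_i}|$. Quadruples with some $m_i=0$ contribute at most $3S_0^2\lesssim1$. For the others, use $2m_1\cdot m_2=q_{k_1}+q_{k_4}-q_{k_2}-q_{k_3}$ and its permutations to get $|m_i\cdot m_j|\le2Q$ for $i\ne j$. Two of any three lines in the plane make an angle at most $\pi/3$, so $|m_i|^2\le4Q$ for some $i$. By symmetry we may take $i=1$. The maximum $Q$ is attained in one of the pairs $(k_1,k_2)$ and $(k_3,k_4)$. Hence
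\begin{equation}\label{Sigma}
\Sigma\lesssim1+\sum_{m\ne0}S_mS_m'\le1+\Sigma^{1/2}\Big(\sum_{m\ne0}S_m'^2\Big)^{1/2},\qquad S_m'=\sum_{k:\,4Q_m(k)\ge|m|^2}c_kc_{k+m}.
\end{equation}

3. Let $m\neq0$, $|m|^2/4\le Q\le2\la^{1/10}$ and $Q_m(k)\le Q$. Then $|k\cdot m|\le3Q$, so $(k\cdot m^\perp)^2=\la^2|m|^2+O(Q^2)$. Consecutive squares of this size differ by at least $\la\gg Q^2$, so all such $k$ lie on two lines. A line contains $O(Q^{1/2})$ lattice points with $|q_k|\le Q$. Summing over dyadic $Q$ in \eqref{CS} gives $S_m'^2\lesssim|m|^{-3}$. Now \eqref{Sigma} yields $\Sigma\lesssim1$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{univ}]
By Proposition \ref{reduce} it suffices to show $R(\la)=o(\la)$. Otherwise there is a sequence $\la\to\infty$ with $\|u\|=1$ and $\|P_\la u\|\lesssim1/\la$. Then $\|\la\sqrt Wu\|\lesssim1$ and $A\lesssim1$. By Lemma \ref{L4} we may assume that $|u|^2$ converges weakly in $L^2$, so that $\mu(\{W>0\})=0$.

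Take $p$ from Proposition \ref{mode}. Then $\nu=\la^2-n_p^2$ is bounded. Let $\overline W(x)\in L^1$ be the average of $W$ in $y$. Projecting the equation and applying Cauchy--Schwarz in $y$ gives
\[
\phi''+\nu\phi=\overline W^{1/2}G+o_{L^2}(1),\qquad\|G\|\lesssim1.
\]
Thus $\phi$ is bounded in $W^{2,1}$. Along a subsequence, $\phi\to\phi_0$ uniformly, $G\to G_0$ weakly in $L^2$, and $\nu\to\nu_0$. The limits satisfy $\phi_0''+\nu_0\phi_0=\overline W^{1/2}G_0\in L^1$ and $\mu_p=|\phi_0(x)|^2dz$.

It follows that $\phi_0\not\equiv0$ and that $\phi_0=0$ almost everywhere on $\{\overline W>0\}$. The second derivative of a $W^{2,1}$ function vanishes almost everywhere on its zero set. Hence $\overline W^{1/2}G_0=0$, and $\phi_0$ is analytic. It vanishes on a set of positive measure, which is a contradiction.
\end{proof}

\section{Resolvent estimates for polynomially singular damping}\label{s4}
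Let $W$ be as in Theorem \ref{main}. Put
\[
\rho=\la^{-\frac1{2+\beta}},\qquad M=\la^{\frac1{4j_0}},
\]
where $j_0$ is any fixed integer so large that $M^{19}\rho\le\la^{-1/2}$ for $\la\ge1$. Note that $\la\rho^{1+\beta}=1/\rho$.

\begin{proposition}[Resolvent estimates]\label{res}
For large $\la$ we have $R(\la)\lesssim\Theta(\la)$, where
\begin{enumerate}
\item[(a)] $\Theta=M^5/\rho$ for Lipschitz sets;
\item[(b)] $\Theta=1/\rho$ for piecewise regular sets;
\item[(c)] $\Theta=M^9\la^\gamma$ under the hypotheses of Theorem \ref{sharp}(2).
\end{enumerate}
\end{proposition}

Since $j_0$ can be arbitrarily large, Propositions \ref{res} and \ref{reduce} give Theorems \ref{main} and \ref{sharp}(2). The rest of this section proves Proposition \ref{res}.

\subsection{Charts and scales}
Fix a primitive vector $p$ and work on the finite cover $(\R/T\Z)^2$ with coordinates $(x,y)$. Constants may depend on $p$ and $j_0$, and $\la$ is large. A \emph{vertical line} is a line $x=\text{const}$, lifted to $\R$ when we measure lengths on it. Let $0<n\in|p|^{-1}\Z$ and $\nu=\la^2-n^2$, and assume $|\nu|\lesssim\la^{1/2}$. Then
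\[
(\Delta+\la^2)(e^{iny}a)=e^{iny}\Lc a,\qquad\Lc=2in\partial_y+\Delta+\nu.
\]

Near a boundary point, $\Omega_l$ is a Lipschitz subgraph with respect to every direction in an open cone. Choose such a direction which is not vertical. In this way we cover $\partial\Omega_l$ by finitely many \emph{charts} $\{x\in H_0,\ y'\in U\}$, where $y'=y-cx$ and $H_0,U$ are open intervals of length at most one. In each chart, after possibly changing the sign of $x$,
\[
\Omega_l=\{D>0\},\qquad D=g(y')-x,\qquad\dist(\cdot,\partial\Omega_l)\simeq D\ \text{ on }\Omega_l.
\]
Here $g$ is Lipschitz and $g(\overline U)\subset H_0$. We call $D$ the \emph{depth}. In case (c), $g$ is analytic near $\overline U$.

Let $d_l\in C^\infty(\Omega_l)$ be a regularized distance \cite[Chapter VI, Theorem 2]{Ste}, so that $d_l\simeq\dist(\cdot,\partial\Omega_l)$ and $|\partial^\alpha d_l|\lesssim d_l^{1-|\alpha|}$. Multiplying by a constant, we arrange that $d_l\ge2D$ in its charts.

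Write $\lessapprox$ for a bound that holds with constant $C_\delta\la^\delta$ for every $\delta>0$. Fix a smooth nondecreasing function $\theta$ equal to $0$ on $(-\infty,1]$, to $1$ on $[2,\infty)$, and to $e^{-1/(t-1)}$ just to the right of $1$. Let $\kappa(t)=\theta(3-|t|)$, which is $1$ for $|t|\le1$ and $0$ for $|t|\ge2$. Since $|\theta^{(k)}|\le C_{k,\delta}\theta^{1-\delta}$,
\begin{equation}\label{flat}
|\theta^{(k)}|\lessapprox\theta+\la^{-20},\qquad|\kappa^{(k)}|\lessapprox\kappa+\la^{-20}.
\end{equation}

Let $s_j=M^{-j}$, so that $s_{j_0}=\la^{-1/4}$ and $s_{2j_0}=\la^{-1/2}$. Define the integer $J>2j_0$ by
\[
M^4\rho\le s_J<M^5\rho.
\]
It does not depend on $\la$. For $j_0\le j\le J$ put
\[
w_j=\frac{\la s_j^2}M,\qquad V_j=\la^{-10}+\sum_l\one_{\Omega_l}d_l^\beta\,\theta(d_l/s_j).
\]
For $j<j_0$ put $w_j=w_{j_0}$ and $V_j=V_{j_0}$. The $V_j$ are smooth and positive, increase with $j$, and satisfy $V_j\lesssim\min(\la,W+\la^{-10})$. In a chart, $V_j\gtrsim D^\beta$ wherever $D\ge s_j$. For $j\ge j_0$, \eqref{flat} gives
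\begin{equation}\label{Vder}
|\partial^\alpha V_j|\lessapprox s_j^{-|\alpha|}V_j.
\end{equation}
Finally, let $\Sc_j$ be the class of $\la$-dependent smooth functions $a$ with $|\partial^\alpha a|\lessapprox s_j^{-|\alpha|}$ for all $\alpha$.

\subsection{Construction of a test function}
For $z=(x,y)$ let
\[
\tau_j(z,t)=\int_0^tV_j(x,y+t')\,dt'.
\]
We call $|\tau_j(z,t)|$ the \emph{$V_j$-distance} from $z$ to $(x,y+t)$. Let $N=44j_0$, so that $M^N=\la^{11}$, and let $N_1=2N+2$. For $j_0\le j\le J$ define
\[
\ell_j(z)=\int_\R\kappa\big(\tau_j(z,t)/N_1\big)\,dt,\qquad\chi_j=\theta\Big(\frac{\ell_j}{2w_j}\Big),\qquad Z_j=\{\ell_j\le4w_j\}.
\]
Thus $\supp(1-\chi_j)\subset Z_j$. Also $\chi_j=0$ near any vertical line on which $\int_0^TV_j\,dy\gtrsim1$, provided $w_j\to\infty$.

By \eqref{Vder}, $|\partial_z^\alpha\tau_j|\lessapprox s_j^{-|\alpha|}|\tau_j|$. The integrand defining $\ell_j$ is supported in $|t|\lesssim\la^{10}$, and $\ell_j\gtrsim1/\la$. So \eqref{flat} gives $|\partial^\alpha\ell_j|\lessapprox s_j^{-|\alpha|}\ell_j$. Using $y+t$ as the variable of integration, we also find $\partial_y\ell_j=-N_1^{-1}V_j(z)\int\kappa'(\tau_j/N_1)\,dt$. Therefore
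\begin{equation}\label{chi}
\chi_j\in\Sc_j,\qquad|\partial_y\chi_j|\lessapprox V_j.
\end{equation}

\begin{lemma}[Moving errors into the damping]\label{transport}
Let $j_0\le j\le J$, and let $G\in s_j^{-2}\Sc_j$ be supported in $Z_j$. There is $b\in M^{-1}\Sc_j$, supported within $V_j$-distance $2N$ of $\supp G$, such that $|\Lc b-G|\lessapprox\la V_j$.
\end{lemma}

\begin{proof}
Set $\mathcal IG(z)=\int_{-\infty}^0\kappa(\tau_j(z,t))G(x,y+t)\,dt$. This function is periodic, and
\[
\partial_y\mathcal IG=G-V_j(z)\int_{-\infty}^0\kappa'(\tau_j(z,t))G(x,y+t)\,dt.
\]
Starting from $G_0=G$, define $b_k=(2in)^{-1}\mathcal IG_k$ and $G_{k+1}=-(\Delta+\nu)b_k$ for $0\le k<N$. Then $G_k$ is supported within $V_j$-distance $2k$ of $\supp G$.

At a point of $\supp\mathcal IG_k$, the whole range of integration lies within $V_j$-distance $2k+4\le N_1$ of a single point of $Z_j$. Its length is therefore at most $4w_j$. Since $w_j/(\la s_j^2)=M^{-1}$ and $|\nu|\lesssim s_j^{-2}$, induction gives
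\[
G_k\in M^{-k}s_j^{-2}\Sc_j,\qquad b_k\in M^{-k-1}\Sc_j,\qquad|\Lc b_k-G_k+G_{k+1}|\lessapprox w_js_j^{-2}V_j\le\la V_j.
\]
Take $b=\sum_{k<N}b_k$, and use $|G_N|\lessapprox\la^{-9}\le\la V_j$.
\end{proof}

Put $B=4N_1+2NJ$ and $\chi=\chi_{j_0}\cdots\chi_J$. Define the closed set
\[
O=\big\{z:\ \min_\pm|\tau_j(z,\pm w_j)|\le B\ \text{ for all }1\le j\le J\big\}.
\]
A \emph{cut} is a vertical line on which $\int_0^TV_{j_0}\,dy\gtrsim1$.

\begin{lemma}[Test function]\label{test}
Let $\varphi(x)$ be smooth. Suppose that, away from finitely many cuts, $\psi(x)$ satisfies $\psi''+\nu\psi=\varphi$, $|\psi|\lesssim1$ and the bounds of $\Sc_{j_0}$. Then there is $a\in\Sc_J$ with
\[
|a|\lesssim\one_O,\qquad|\Lc a-\chi\varphi|\lessapprox\la V_J\one_O.
\]
\end{lemma}

\begin{proof}
Start with $a_{j_0-1}=\psi$. For $j_0\le j\le J$ put $a_j=\chi_ja_{j-1}+b^{(j)}$, where $b^{(j)}$ is given by Lemma \ref{transport} for $G=-[\Delta,\chi_j]a_{j-1}$. The jumps of $\psi$ are harmless because $\chi_{j_0}=0$ near the cuts. Inductively $a_j\in\Sc_j$ and $|a_j|\lesssim1$. By \eqref{chi},
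\[
|\Lc a_j-\chi_j\Lc a_{j-1}|=|2in(\partial_y\chi_j)a_{j-1}+\Lc b^{(j)}-G|\lessapprox\la V_j.
\]
So $a=a_J$ satisfies $|\Lc a-\chi\varphi|\lessapprox\la V_J$.

A point of $\supp\chi_j$ lies on a vertical segment of length at least $2w_j$ over which $V_j$ has integral $4N_1$. Since the $V_j$ increase, each point of $\supp a\cup\supp\chi$ is within $V_j$-distance $2NJ$ of $\supp\chi_j$. It therefore lies on a segment of length at least $2w_j$ over which $V_j$ has integral at most $B$. This holds for all $j$, so the point belongs to $O$.
\end{proof}

\begin{remark}\label{local}
The construction is linear and local in $x$. So if $a_{j-1}\in s\Sc_j$ on an open union of vertical lines, for some $j$ and some $s=s(\la)>0$, then on those lines $|a|\lessapprox s\one_O$ and the errors produced at steps $j,\dots,J$ are $\lessapprox s\la V_J$.
\end{remark}

\subsection{The damping on the support of the test function}
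In case (c), call a vertical line contained in $\partial\Omega$ a \emph{flat line}. Let $F$ be the set of points at distance less than $\la^{-1/4}$ from a flat line.

\begin{lemma}[Mass estimate]\label{mass}
We have $\la\int_OV_J\lesssim(M\rho)^{-1}$. In case (c) we also have $\la\int_{O\setminus F}(W+V_J)\lesssim M^8\la^\gamma$.
\end{lemma}

\begin{proof}
1. If $I$ is a closed vertical segment of length at most $w_j$, then
\begin{equation}\label{seg}
\int_{I\cap O}V_j\,dy\le2B.
\end{equation}
Indeed, the points of $I$ with $\tau_j(z,w_j)\le B$ all lie within distance $w_j$ after the first of them, and the other sign is symmetric. Put $L=w_{j_0}$. By \eqref{seg} and periodicity,
\begin{equation}\label{deep}
\int_OV_{j_0}\lesssim L^{-1}=M\la^{-1/2}.
\end{equation}
This accounts for the constant term of $V_J$. It also accounts for the $l$-th summand outside the charts of $\Omega_l$ and at depths $D\ge s_{j_0}$.

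2. Fix a chart of $\Omega_l$ and an index $j_0<j\le J$. Extend $U$ and $g$ periodically to $\R$, and put
\[
Y_j=\{y'\in U:\ O\text{ contains a point of the chart with this }y'\text{ and }0\le D\le s_{j-1}\}.
\]
A \emph{box of stage $i$} is a set $I\cap g^{-1}(H)$, where $I,H$ are intervals with $|I|\le w_i$ and $|H|\le s_{i-1}$. For $i=1,\dots,j$ we cover $Y_j\cap[0,L]$ by a family $\mathcal B_i$ of such boxes and an exceptional set $\mathcal E_i$. We keep track of
\[
\sigma_i=\frac{s_{i-1}\,\#\mathcal B_i}L,\qquad\Lambda_i=\frac1L\sum_{\mathcal B_i}|I|,\qquad e_i=\frac{|\mathcal E_i|}L.
\]
At stage $1$ take the single box with $I=[0,L]$ and $H=H_0$. Then $\sigma_1=1/L$, $\Lambda_1=1$ and $e_1=0$.

Consider a box of stage $i<j$. Divide $H$, starting from its upper end, into at most $2M$ intervals $H^1,H^2,\dots$ of length $s_i$, the last possibly shorter. Put $G_k=I\cap g^{-1}(H^1\cup\dots\cup H^k)$. Let $I_k$ be the set of points of $I$ on each side of which $G_k$ has measure greater than $C_1s_{i-1}^{-\beta}$, with $C_1$ to be chosen. Put $I_0=I_{-1}=\emptyset$. The $I_k$ are increasing intervals, and $|G_k\setminus I_k|\le2C_1s_{i-1}^{-\beta}$.

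We claim that a point $y'\in Y_j\cap I$ with $g(y')\in H^k$ is not in $I_{k-2}$. Let $z\in O$ be a point above $y'$ as in the definition of $Y_j$. Over $G_{k-2}$, the vertical line through $z$ has depth between $s_i$ and $2s_{i-1}$, so $V_i\gtrsim s_{i-1}^\beta$ there. If $y'\in I_{k-2}$, then $|\tau_i(z,\pm w_i)|\gtrsim C_1$ for both signs. For a large constant $C_1$ this contradicts $z\in O$, which proves the claim.

Now add the sets $G_k\setminus I_k$ to the exceptional set. Pair each of the at most two components of $I_k\setminus I_{k-2}$ with $H^k$, and subdivide it into the least number of intervals of length at most $w_{i+1}$. This gives the cover of stage $i+1$. Since $\sum_k|I_k\setminus I_{k-2}|\le2|I|$,
\begin{equation}\label{rec}
\Lambda_{i+1}\le2\Lambda_i,\qquad\sigma_{i+1}\lesssim\sigma_i+\Lambda_i\frac{s_i}{w_{i+1}},\qquad e_{i+1}-e_i\lesssim M\sigma_is_i^{-1-\beta}.
\end{equation}
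The ratio $s_i/w_{i+1}$ is at most $1/L$ for $i<j_0$, and equals $M^2/(\la s_{i+1})$ for $i\ge j_0$. The number of stages is fixed, so
\begin{equation}\label{sig}
\sigma_i\lesssim M\la^{-1/2}+\frac{M^2}{\la s_i},\qquad e_js_{j-1}^{1+\beta}\lesssim M\max_{i<j}\sigma_i.
\end{equation}

3. The points over one box of stage $j$ with $0<D\le s_{j-1}$ have $x$ in an interval of length $2s_{j-1}$. Apply \eqref{seg} on each vertical line through them. Over $\mathcal E_j$, integrate $D^\beta$ directly. Since $[0,L]$ contains $\simeq L$ copies of the chart, one copy satisfies
\begin{equation}\label{layer}
\int_{O\cap\{0<D\le s_{j-1}\}}d_l^\beta\,\theta(d_l/s_j)\lesssim\sigma_j+e_js_{j-1}^{1+\beta}\lesssim M\max_{i\le j}\sigma_i.
\end{equation}
Where $D\ge s_j$ we have $\theta(d_l/s_j)=\theta(d_l/s_J)=1$. Summing \eqref{layer} over $j$ and over the charts, and adding \eqref{deep}, gives $\int_OV_J\lesssim M^3/(\la s_J)\le(M\la\rho)^{-1}$.

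4. Consider case (c). If $g$ is constant, then by analyticity its graph lies in a flat line, and \eqref{deep} covers the part of the chart outside $F$. Otherwise $g-g(y'_0)$ vanishes to order at most $K$ at each $y_0'\in\overline U$. Then, in each period, $g^{-1}(H)$ has $O(1)$ components and measure $O(|H|^{1/K})$.

For $i\le2j_0$, \eqref{sig} gives $\sigma_i\lesssim M^2\la^{-1/2}$. If $j>2j_0$, we modify the construction at stage $i=2j_0$, where $w_i=1/M$ and $\#\mathcal B_i\lesssim ML$. Replace each interval $I$ by the components of $I\cap g^{-1}(H)$. This changes $\sigma_i$ by a bounded factor and makes $\Lambda_i\lesssim M^2\la^{-1/(2K)}$. Continuing with \eqref{rec}, we get $\sigma_i\lesssim M^4\la^{\gamma-1}$ at all stages. So \eqref{layer} is $O(M^5\la^{\gamma-1})$. Finally, $W\lesssim V_J$ except at depths $D<s_J$. The integral of $W$ over that part of $O$ is at most a constant times $(\Lambda_J+e_J)s_{J-1}^{1+\beta}\lesssim M^8\la^{\gamma-1}$.
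\end{proof}

The layer $D<s_J$ causes the loss $M^5$ in case (a). For piecewise regular sets, one more cutoff removes most of it.

\begin{lemma}[Last cutoff]\label{last}
In case (b) there is a smooth $\omega$ with $0\le\omega\le1$ and $|\supp(1-\omega)|\lesssim s_J$ such that, for $a$ from Lemma \ref{test},
\[
|[\Lc,\omega]a|\lesssim\la W\one_{O\cap\supp\omega},\qquad\la\int_{O\cap\supp\omega}W\lesssim\frac1\rho.
\]
\end{lemma}

\begin{proof}
1. We work in one chart. For every $\delta>0$ and every interval $H$ with $0<|H|\le1$,
\begin{equation}\label{var}
\int_{g^{-1}(H)}|g'|\,dy'\le C_\delta|H|^{1-\delta}.
\end{equation}
To see this, note that the left side is the variation of $x$ along the part of the graph where $x\in H$. A convex arc contributes $O(|H|)$. On a smooth arc, split the parameter interval into $O(|H|^{-1/k})$ pieces of length at most $|H|^{1/k}$. On each piece, $x$ differs from a polynomial of degree less than $k$ by a function whose size and variation are $O(|H|)$. The polynomial has at most $k$ intervals of monotonicity, so the piece contributes $O_k(|H|)$. Taking $k>1/\delta$ proves \eqref{var}.

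2. Let $Y=Y_J$ be the set from the previous proof, in one period. Let $i=2j_0-3$, so that $s_i=M^3\la^{-1/2}$ and $w_i=M^5$. For $y'\in Y$, the $i$-th condition in the definition of $O$ and periodicity give $|\{g\ge g(y')+s_i\}|\lesssim M^{-5}$. Hence, apart from a set of measure $O(M^{-5})$, $Y$ lies in $g^{-1}(H)$ for one interval $H$ of length $2s_i$. If $Y\neq\emptyset$, the left endpoint of $H$ is $\inf_Yg$.

Tile the $y'$-axis by intervals $I$ of length $w=\la s_J^2$, with centres $y_I$ and concentric triples $3I$. Call $I$ \emph{good} if $3I\subset U$ and $g$ oscillates by at most $\rho$ on $3I$, and \emph{bad} otherwise. Suppose that $I$ is bad, $3I\subset U$, and $3I$ meets $g^{-1}(H)$. Then on $3I$ the function $g$ has variation at least $\rho/2$ while within distance $\rho$ of $H$. By \eqref{var} there are $O(Ms_i/\rho)$ such intervals. Only $O(1)$ triples contain an endpoint of $U$. So the part $Y_{\rm bad}$ of $Y$ covered by bad triples satisfies
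\[
|Y_{\rm bad}|\lesssim M^{-5}+wMs_i/\rho\lesssim M^{-5}+M^{14}\la^{1/2}\rho\lesssim M^{-5}.
\]

3. Take a partition of unity $\zeta_I(y')\geq0$ with $\supp\zeta_I\subset3I$ and $|\zeta_I^{(k)}|\lesssim w^{-k}$. With $D_I=g(y_I)-x$, let
\[
\omega_0=1-\sum_{I\text{ good}}\zeta_I(y')\,\theta\Big(\frac{D_I}{2\rho}\Big)\kappa\Big(\frac{D_I}{2s_J}\Big).
\]
On the support of each term, $\rho\le D\le5s_J$ and $D_I\simeq D$. Since $w\ge s_J$ and $\la/w=s_J^{-2}$, we have there
\[
|\nabla\omega_0|^2+|\Delta\omega_0|+\la|\partial_y\omega_0|\lesssim D^{-2}\le\la D^\beta\lesssim\la W,\qquad|\nabla a|^2\lesssim M^4s_J^{-2}\le\la s_J^\beta\lesssim\la W.
\]
Let $\omega$ be the product of the $\omega_0$ over all charts. These bounds give the commutator estimate.

A point of $O\cap\supp\omega_0$ with $0<D<s_J$ has $D\le5\rho$ or $y'\in Y_{\rm bad}$. Away from the layers $D<s_J$ in the charts of $\Omega_l$, we have $W_l\lesssim V_J$. By Lemma \ref{mass},
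\[
\la\int_{O\cap\supp\omega}W\lesssim\la\int_OV_J+\la\rho^{1+\beta}+\la M^{-5}s_J^{1+\beta}\lesssim\frac1\rho.\qedhere
\]
\end{proof}

\subsection{Proof of the resolvent estimates}
\begin{proof}[Proof of Proposition \ref{res}]
1. If the estimate fails, there is a sequence $\la\to\infty$ with $\|u\|=1$ and
\[
\eta:=\|P_\la u\|+\la^{-9}=o(1/\Theta).
\]
In every case $\eta\le M^{-1}\la^{-1/2}$ for large $\la$. By \eqref{basic} and Cauchy--Schwarz,
\begin{equation}\label{pair}
\la\int V|u|\lesssim\Big(\eta\,\la\int V\Big)^{1/2}\qquad\text{whenever }0\le V\lesssim W+\la^{-10}.
\end{equation}
By \eqref{Abound}, $A\lesssim\la^{1/4}$. Also $\int_{\Omega_1}|u|^2\to0$ and $\Omega_1$ is open, so Proposition \ref{mode} applies with $\Gamma=\Omega_1$. It gives $p$ and $n=n_p$ with $|\nu|\lesssim\la^{1/2}$ and $\|\phi\|\gtrsim1$.

Let $\varphi$ be the part of $\phi$ with frequencies $|\xi|\le C\la^{1/4}$, for a large constant $C$. The remaining coefficients are $O(A\xi^{-2})$, so $\|\phi-\varphi\|^2\lesssim\la^{-1/4}$. Thus $\|\varphi\|\simeq1$ and $|\varphi^{(k)}|\lesssim\la^{1/8+k/4}$. For any smooth $\tilde a$ with $|\tilde a|\lesssim1$, the identity in \eqref{basic}, applied on the cover with $v=e^{iny}\tilde a$, gives
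\begin{equation}\label{goal}
1\lesssim\Big|\int ue^{-iny}\overline\varphi\Big|\lesssim\eta+\int|u|\big(\la W|\tilde a|+|\Lc\tilde a-\varphi|\big).
\end{equation}
We will choose $\tilde a$ so that the right side tends to zero.

2. Any fixed vertical line meeting $\Omega_1$ is a cut. On an interval between consecutive cuts, which may be two copies of the same line, we solve $\psi''+\nu\psi=\varphi$ as follows. If $\nu\ge-1$, take zero Cauchy data at any point. If $\nu=-\varsigma^2<-1$, take
\[
\psi(x)=-\frac1{2\varsigma}\int e^{-\varsigma|x-t|}\varphi(t)\,dt,
\]
with the integral over that interval. In both cases $|\psi|+|\psi'|\lesssim1$, and the equation gives the remaining bounds of $\Sc_{j_0}$. Let $a$ be given by Lemma \ref{test}.

Next write $(1-\chi)\varphi=\sum_j(1-\chi_j)\chi_{j_0}\cdots\chi_{j-1}\varphi$. The $j$-th term is supported in $Z_j$ and belongs to $\la^{-3/8}s_j^{-2}\Sc_j$. Lemma \ref{transport} gives a function $b$ with
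\[
|b|\lesssim\la^{-3/8},\qquad|\Lc b-(1-\chi)\varphi|\lessapprox\la^{-3/8}\la V_J.
\]
By \eqref{pair}, these two terms contribute $\lessapprox\la^{-3/8}(\la\eta)^{1/2}\le\la^{-1/8}$ to \eqref{goal}.

3. In case (a) take $\tilde a=a+b$. By Lemma \ref{mass},
\[
\la\int_OW\lesssim\la\int_OV_J+\la s_J^{1+\beta}\lesssim M^5/\rho.
\]
By \eqref{pair} and Lemmas \ref{test} and \ref{mass},
\begin{equation}\label{err}
\int|u||\Lc a-\chi\varphi|\lessapprox\Big(\frac\eta{M\rho}\Big)^{1/2}.
\end{equation}
So the right side of \eqref{goal} is $O((\eta\Theta)^{1/2})+o(1)=o(1)$.

4. In case (b) take $\tilde a=\omega a+b$, with $\omega$ from Lemma \ref{last}. We have
\[
\Lc(\omega a)-\chi\varphi=\omega(\Lc a-\chi\varphi)+[\Lc,\omega]a-(1-\omega)\chi\varphi.
\]
The first term contributes $O((\eta/\rho)^{1/2})$ by \eqref{err}, because the factor $M^{-1/2}$ absorbs the loss in $\lessapprox$. The second term and $\la W|\omega a|$ contribute $O((\eta/\rho)^{1/2})$ by Lemma \ref{last} and \eqref{pair}. The third term has $L^2$ norm $O(\la^{1/8}s_J^{1/2})=o(1)$. Again the right side of \eqref{goal} tends to zero.

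5. In case (c) we use more cuts. Each flat line $x=x_*$ has $\Omega$ on exactly one side, and we cut at distance $\la^{-1/4}$ on that side. Between any two consecutive flat lines some vertical line meets $\Omega$, since otherwise they would bound a strip component of the undamped set. We cut along one such fixed line as well. Each interval between consecutive cuts now contains at most one flat line, at distance $\la^{-1/4}$ from one of its ends.

On such an interval we arrange that $\psi(x_*)=0$. For $\nu\ge-1$, put the Cauchy data at $x_*$. For $\nu=-\varsigma^2<-1$, subtract $\psi(x_*)e^{\pm\varsigma(x-x_*)}$, choosing the sign for which this decays towards the far end. The bound $|\psi|+|\psi'|\lesssim1$ is preserved, because $|\psi(x_*)|\lesssim1/\varsigma$ before the subtraction and $\varsigma\lesssim\la^{1/4}$. By the equation, $\psi\in\la^{-1/4}\Sc_{j_0}$ on $F$.

Take $\tilde a=a+b$. By Remark \ref{local} and \eqref{pair}, the contribution of $a$ to \eqref{goal} from $F$ is $\lessapprox\la^{-1/4}(\la\eta)^{1/2}\le M^{-1/2}$. By Lemma \ref{mass}, its contribution from outside $F$ is $\lessapprox(\eta M^8\la^\gamma)^{1/2}\le M^{-1/2}$. Both tend to zero, so \eqref{goal} is contradicted in all three cases.
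\end{proof}

\section{Sharpness of energy decay}\label{s5}
Suppose that $W$ vanishes on a strip $S=\{0<x<h\}$, in the coordinates attached to some $p$. Let $d=\dist(\cdot,S)$. We use the frequencies
\begin{equation}\label{freq}
\la^2=n^2+\pi^2/h^2,\qquad 0<n\in|p|^{-1}\Z.
\end{equation}
They have bounded gaps. If $R(\la)\gtrsim\la^\alpha$ along them, then Proposition \ref{reduce}(2), with $\la$ close to a large multiple of $\langle t\rangle^{1/(1+\alpha)}$, gives $r_W(t)\gtrsim\langle t\rangle^{-1/(1+\alpha)}$ for all $t\geq0$.

If $v$ is smooth, $\|v\|\simeq1$ and $u=P_\la^{-1}v$, then \eqref{basic} gives
\begin{equation}\label{dual}
1\lesssim\int|u|\big(\la W|v|+|(\Delta+\la^2)v|\big),\qquad\la\int W|u|^2\lesssim R(\la).
\end{equation}
For small $s>0$ take $v=e^{iny}\sin(\pi x/h)\kappa(d/s)$. Outside $S$ we have $|v|\lesssim s$. The function $(\Delta+\la^2)v$ is $O(1/s)$ and is supported in $\{s\le d\le2s\}$. So \eqref{dual} and Cauchy--Schwarz give
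\begin{equation}\label{lower}
\frac1{R(\la)}\lesssim\la s^2\int_{d<2s}W+\frac1{\la s^2}\int_{s<d<2s}\frac1W,
\end{equation}
with a constant that depends only on $S$.

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
Let $S$ be the strip component. Then $W\simeq d^\beta$ for small $d>0$. With $s=\rho$, both terms in \eqref{lower} are $O(\rho)$. Hence $R(\la)\gtrsim\la^{1/(2+\beta)}$ along \eqref{freq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(3)]
Here $K=2$ and $\gamma=\frac12$, so the upper bound follows from part (2). For the lower bound take $p=(1,0)$, and let $S$ be the strip formed by the vertical lines that miss $\overline\Omega$. Cut along the line through the centre of the disc. Apply Lemma \ref{test} with $\psi=\sin(\pi x/h)$, $\varphi=0$ and $\la$ as in \eqref{freq}. On $S$ all $\chi_j$ equal one, so $a=\psi$ and $\Lc a=0$ there.

Let $i=2j_0-3$. On a vertical line with $d\ge Cs_i$, for a large constant $C$, we have $\int_0^TV_i\,dy\gtrsim d^{\beta+1/2}\gtrsim1$, because $\beta\le-\frac12$. Hence $\chi_i$ and $a$ vanish near that line. On lines with $0<d<2Cs_i$ we have $V_j=\la^{-10}$ and $\chi_j=1$ for $j_0\le j<i$. There $a_{i-1}=\psi\in s_i\Sc_i$. By Remark \ref{local}, outside $S$,
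\[
|a|\lessapprox s_i\one_O,\qquad|\Lc a|\lessapprox s_i\la V_J\one_O.
\]

Use $v=e^{iny}a$ in \eqref{dual}. Since $R(\la)\lesssim\la$, we have $\la\int(W+V_J)|u|^2\lesssim R(\la)$. There are no flat lines, so Lemma \ref{mass} gives $1\lessapprox s_i^2M^8\la^{1/2}R(\la)$. Thus $R(\la)\gtrsim M^{-15}\la^{1/2}$ along \eqref{freq}. As $j_0$ can be arbitrarily large, the lower bound follows.
\end{proof}

\begin{proof}[Proof of the converse in Theorem \ref{univ}]
Take $p=(1,0)$ and $h=\pi$. Choose large frequencies $\la_k\to\infty$ from \eqref{freq}, and put
\[
W=\sum_{k\ge1}2^{-k}\la_k\one_{\{0<d<2/\la_k\}}.
\]
This is an integrable function of $x$, so it is admissible by the one-dimensional Sobolev embedding. Taking $s=1/\la_k$ in \eqref{lower} gives $R(\la_k)\ge4c\,2^{-k}\la_k$, with $c>0$ independent of the choice of the $\la_k$. Put $t_k=c\,2^{-k}\la_k^2$, and take $\la_k$ so large that $t_k\ge k$ and $\epsilon(t_k)\le2^{-k}$. By Proposition \ref{reduce}(2),
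\[
r_W(t_k)\gtrsim\la_k^{-1}\simeq2^{-k/2}t_k^{-1/2}\ge2^{k/2}\epsilon(t_k)t_k^{-1/2}.\qedhere
\]
\end{proof}

\begin{thebibliography}{CPSST}
\bibitem[AK]{AK} B. Achammer and P. Kleinhenz, \emph{Optimal decay for waves damped by superellipses}, arXiv:2606.06166.
\bibitem[AL]{AL} N. Anantharaman and M. L\'eautaud, \emph{Sharp polynomial decay rates for the damped wave equation on the torus}, with an appendix by S. Nonnenmacher, Anal. PDE 7 (2014), 159--214.
\bibitem[AM]{AM} N. Anantharaman and F. Maci\`a, \emph{Semiclassical measures for the Schr\"odinger equation on the torus}, J. Eur. Math. Soc. 16 (2014), 1253--1288.
\bibitem[BD]{BD} C. Batty and T. Duyckaerts, \emph{Non-uniform stability for bounded semi-groups on Banach spaces}, J. Evol. Equ. 8 (2008), 765--780.
\bibitem[BT]{BT} A. Borichev and Y. Tomilov, \emph{Optimal polynomial decay of functions and operator semigroups}, Math. Ann. 347 (2010), 455--478.
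\bibitem[BBZ]{BBZ} J. Bourgain, N. Burq and M. Zworski, \emph{Control for Schr\"odinger operators on 2-tori: rough potentials}, J. Eur. Math. Soc. 15 (2013), 1597--1628.
\bibitem[BZ]{BZ} N. Burq and M. Zworski, \emph{Rough controls for Schr\"odinger operators on 2-tori}, Ann. H. Lebesgue 2 (2019), 331--347.
\bibitem[CPSST]{CPSST} R. Chill, L. Paunonen, D. Seifert, R. Stahn and Y. Tomilov, \emph{Non-uniform stability of damped contraction semigroups}, arXiv:1911.04804.
\bibitem[DK]{DK} K. Datchev and P. Kleinhenz, \emph{Sharp polynomial decay rates for the damped wave equation with H\"older-like damping}, Proc. Amer. Math. Soc. 148 (2020), 3417--3425.
\bibitem[DKP]{DKP} K. Datchev, P. Kleinhenz and A. Prouff, \emph{Geometry of wave damping on the torus}, arXiv:2509.05239.
\bibitem[De]{De} Z. Deng, \emph{Endpoint exclusion for bounded damping on the standard flat two-torus}, arXiv:2611.26631.
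\bibitem[Ja]{Ja} D. Jakobson, \emph{Quantum limits on flat tori}, Ann. of Math. 145 (1997), 235--266.
\bibitem[K1]{K1} P. Kleinhenz, \emph{Stabilization rates for the damped wave equation with H\"older-regular damping}, Comm. Math. Phys. 369 (2019), 1187--1205.
\bibitem[K2]{K2} P. Kleinhenz, \emph{Sharp energy decay rates for the damped wave equation on the torus via non-polynomial derivative bound conditions}, arXiv:2502.09745.
\bibitem[KW]{KW} P. Kleinhenz and R. P. T. Wang, \emph{Sharp polynomial decay for polynomially singular damping on the torus}, Ann. PDE 12 (2026), article 6. Numbering refers to arXiv:2210.15697.
\bibitem[KW2]{KW2} P. Kleinhenz and R. P. T. Wang, \emph{Optimal backward uniqueness and polynomial stability of second order equations with unbounded damping}, arXiv:2310.19911.
\bibitem[RSS]{RSS} J. Rozendaal, D. Seifert and R. Stahn, \emph{Optimal rates of decay for operator semigroups on Hilbert spaces}, Adv. Math. 346 (2019), 359--388.
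\bibitem[Sn]{Sn} A. Snyder, \emph{Polynomial energy decay for polynomially unbounded damping on the disk}, arXiv:2611.41778.
\bibitem[Sta]{Sta} R. Stahn, \emph{Optimal decay rate for the wave equation on a square with constant damping on a strip}, Z. Angew. Math. Phys. 68 (2017), article 36.
\bibitem[Ste]{Ste} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.
\bibitem[Su]{Su} C. Sun, \emph{Sharp decay rate for the damped wave equation with convex-shaped damping}, Int. Math. Res. Not. (2023).
\bibitem[Zy]{Zy} A. Zygmund, \emph{On Fourier coefficients and transforms of functions of two variables}, Studia Math. 50 (1974), 189--201.
\end{thebibliography}

\end{document}
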